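\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\begin{document}

\title[Riesz products and functions operating on $M^{p,1}$]{Riesz products and functions operating on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhimani and Ratnakumar that a function operating by composition in the modulation space $M^{p,1}(\R^n)$ is real analytic. The theorem of Helson, Kahane, Katznelson and Rudin is not used. Its place is taken by a variance computation for a Riesz product, which exhibits the function as a limit of polynomials with bounded coefficients.

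The converse is obtained from a single Taylor expansion. Together, the two arguments characterise the functions operating in $M^{p,1}(\R^n)$ for all $1\le p\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Wiener \cite{wiener} and L\'evy \cite{levy}, the algebra $A(\T)$ of absolutely convergent Fourier series is stable under composition with analytic functions. Katznelson \cite{katz}, and Helson, Kahane, Katznelson and Rudin \cite{hkkr}, proved that no other functions have this property.

The same problem for the modulation spaces $M^{p,1}(\R^n)$ arises from the nonlinear Schr\"odinger equation $i\partial_tu+\Delta u=F(u)$. The linear flow preserves these spaces, and one wants to know which nonlinearities do. In particular, Ruzhansky, Sugimoto and Wang \cite{rsw} asked whether
\begin{equation}\label{question}
\||f|^\alpha f\|_{M^{p,1}}\le C\|f\|_{M^{p,1}}^{\alpha+1}
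\end{equation}
holds when $\alpha>0$ is not an even integer.

\begin{Definition}
A function $F:\C\to\C$ operates in $M^{p,1}(\R^n)$ if, for every $f\in M^{p,1}(\R^n)$, the composition $F(f)$ agrees almost everywhere with an element of $M^{p,1}(\R^n)$.
\end{Definition}

No regularity of $F$ and no bound for $F(f)$ is assumed here. Throughout, $\C$ is identified with $\R^2$. We prove the following result.

\begin{Theorem}\label{main}
Let $n\ge1$, $1\le p\le\infty$ and $F:\C\to\C$. Then $F$ operates in $M^{p,1}(\R^n)$ if and only if $F$ is real analytic on $\R^2$ and, in case $p<\infty$, $F(0)=0$.
\end{Theorem}

Bhimani and Ratnakumar \cite{br} proved the necessity for all $p$, thereby disproving \eqref{question}, and the sufficiency for $p=1$. The sufficiency was extended to $1<p<\infty$ by Kobayashi and Sato \cite{ks} for $n=1$, and by Bhimani \cite{bh} for all $n$. Weighted versions appear in \cite{fks,bs}.

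In \cite{br,bh} the necessity is transferred to the torus, where the classical theorem is quoted. Most of the work thus lies in the proof of that theorem, see \cite{hkkr}, \cite[Chapter 6]{rudin}, or the recent extension \cite{bs}. It has four steps.
\begin{enumerate}
\item A gluing argument shows that $f\mapsto F(f)$ is bounded on functions of small norm and small support.
\item A partition of unity gives boundedness on a ball.
\item The substitution $F(r\sin s)$ makes $F$ periodic, and an average over shifts bounds its $m$th Fourier coefficient by $C/\|e^{imf}\|_{A(\T)}$, for real $f$ in a ball.
\item One constructs $f$ for which $\|e^{imf}\|_{A(\T)}$ is exponentially large, extends the periodic function to a strip, and inverts the substitution.
\end{enumerate}
We keep only the gluing argument, and carry it out directly on $\R^n$ (Proposition \ref{glue}). The other three steps are replaced by Proposition \ref{riesz}, which tests $F$ on the averages
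\begin{equation}\label{ZN}
Z_N=\frac{\zeta_1+\dots+\zeta_N}{N},\qquad \zeta_k(t)=e^{2\pi i3^kt}.
\end{equation}
The point is that the integral
\[
\int_0^1F(Z_N)\prod_{k=1}^N\bigl(1+z\bar\zeta_k+\bar z\zeta_k\bigr)\,dt
\]
can be read in two ways. It is a polynomial in $z,\bar z$ with coefficients bounded by $\|F(Z_N)\|_{A(\T)}$. For $|z|\le\frac12$ it is also an expectation, which tends to $F(z)$ by the weak law of large numbers. A bound on the norms therefore produces the power series of $F$.

The second reading is modelled on Bernstein's proof of the Weierstrass theorem \cite{bern}. Riesz products with a parameter, and the concentration of lacunary averages under them, were used for a different problem by Lev and Olevskii \cite[Section 3]{lo}, building on Kahane \cite[pp.~213--216]{kahsal}. Related ideas in the theory of measure algebras are Graham's proof of the Wiener--Pitt theorem by Riesz products \cite{graham}, and Moran's use of analytic structure in the maximal ideal space to obtain converses of the Wiener--L\'evy theorem, see \cite{coleman}. We are not aware of an earlier appearance of Proposition \ref{riesz}.

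For the sufficiency, the proofs in \cite{br,bh} localise at each point and at infinity, and then patch the pieces together. We instead split $f$ into a smooth function and a function of small norm. This device comes from Calder\'on's proof of the Wiener--L\'evy theorem, see \cite[Chapter VI, \S5]{zyg} and also \cite{newman}. It needs no localisation, and so it also covers $p=\infty$, which is excluded from the sufficiency theorems of \cite{ks,bh,bs}.

The only facts about modulation spaces that we quote are the textbook properties listed after Definition \ref{defmod}.

\section{Modulation spaces}

Let $\widehat f(w)=\int f(x)e^{-2\pi iw\cdot x}\,dx$, $T_xf(y)=f(y-x)$ and $M_wf(y)=e^{2\pi iw\cdot y}f(y)$. We fix the window $g(x)=e^{-\pi|x|^2}$. The short time Fourier transform of a tempered distribution $f$ is the continuous function
\begin{equation}\label{stft}
V_gf(x,w)=\widehat{fT_xg}(w)=e^{-2\pi ix\cdot w}(f*M_wg)(x).
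\end{equation}
The constants implied by $\lesssim$ depend only on the spaces involved.

\begin{Definition}\label{defmod}
For $1\le p\le\infty$, the space $M^{p,1}=M^{p,1}(\R^n)$ consists of the tempered distributions $f$ with
\[
\|f\|_{M^{p,1}}=\int_{\R^n}\|V_gf(\cdot,w)\|_{L^p}\,dw<\infty.
\]
\end{Definition}

This is a Banach space containing the Schwartz class, every nonzero Schwartz window gives an equivalent norm, and $M^{1,1}\hookrightarrow M^{p,1}\hookrightarrow M^{\infty,1}$; see \cite[Section 11.3 and Theorem 12.2.2]{gro}.

Conjugation preserves the norm, so taking real or imaginary parts does not increase it. Since $|V_g1(x,w)|=g(w)$, the nonzero constants lie in $M^{p,1}$ exactly when $p=\infty$. By \eqref{stft}, $\|\widehat{fT_xg}\|_{L^1}\le\|f\|_{M^{\infty,1}}$ for every $x$. Hence each $f\in M^{\infty,1}$ is a continuous function with $\|f\|_{L^\infty}\le\|f\|_{M^{\infty,1}}$.

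Let $A(\R)$ be the Banach space of functions $v(t)=\int\widehat v(\xi)e^{2\pi i\xi t}\,d\xi$ with $\|v\|_{A(\R)}=\|\widehat v\|_{L^1}<\infty$. This norm dominates the supremum norm and is invariant under dilation and modulation. For a continuous function $H$ of period $1$, with Fourier coefficients $\widehat H(m)$, put $\|H\|_{A(\T)}=\sum_{m\in\Z}|\widehat H(m)|\in[0,\infty]$.

The two lemmas below are well known (compare \cite{rstt,bo}), and we include their proofs. The first is used for the necessity and the second for the sufficiency. We write $e_1=(1,0,\dots,0)$.

\begin{Lemma}\label{local}
Let $\varphi\in C_c^\infty(\R^n)$ be real and nonzero.
\begin{enumerate}
\item[(i)] If $v\in A(\R)$, then $\varphi(x)v(x_1)\in M^{1,1}$.
\item[(ii)] If $u\in M^{\infty,1}$, then $t\mapsto(\varphi u)(te_1)$ belongs to $A(\R)$.
\item[(iii)] If $U\in A(\R)$ agrees on $[2,4]$ with a function $H$ of period $1$, then $\|H\|_{A(\T)}\lesssim\|U\|_{A(\R)}$.
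\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The short time Fourier transform of this function is $\int\widehat v(\xi)V_g\varphi(x,w-\xi e_1)\,d\xi$, which is integrable on $\R^{2n}$.

(ii) Using $\varphi$ as the window, we get $\widehat{\varphi u}=V_\varphi u(0,\cdot)\in L^1$. Apply Fourier inversion at $te_1$, integrating first in $w_2,\dots,w_n$.

(iii) The function $\rho(t)=(1-|t-3|)_+$ is supported in $[2,4]$, and its integer translates add up to $1$. Hence
\[
\widehat H(m)=\widehat{\rho U}(m)=\int_\R\widehat U(\xi)\,\widehat\rho(m-\xi)\,d\xi .
\]
Sum over $m$, using $|\widehat\rho(\xi)|=\bigl(\frac{\sin\pi\xi}{\pi\xi}\bigr)^2\lesssim(1+|\xi|)^{-2}$.
\end{proof}

\begin{Lemma}\label{basic}
Let $1\le p\le\infty$ and $g_r(x)=r^{-n}g(x/r)$.
\begin{enumerate}
\item[(i)] $\|fh\|_{M^{p,1}}\lesssim\|f\|_{M^{\infty,1}}\|h\|_{M^{p,1}}$ for $f\in M^{\infty,1}$ and $h\in M^{p,1}$.
\item[(ii)] $\|f\|_{M^{\infty,1}}\lesssim\max_{|\beta|\le2n}\|\partial^\beta f\|_{L^\infty}$ for bounded smooth $f$.
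\item[(iii)] If $f\in M^{p,1}$, then $f*g_r\to f$ in $M^{p,1}$ as $r\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{stft},
\begin{equation}\label{product}
V_{g^2}(fh)(x,w)=\int_{\R^n}V_gf(x,w-w')\,V_gh(x,w')\,dw'.
\end{equation}
Take the $L^p$ norm in $x$ under the integral, and integrate in $w$.

(ii) We have $(1+4\pi^2|w|^2)^n|V_gf(x,w)|\le\|(1-\Delta)^n(fT_xg)\|_{L^1}$, and the claim follows from Leibniz's rule.

(iii) Put $f_w=f*M_wg$. By \eqref{stft},
\[
\|f*g_r-f\|_{M^{p,1}}=\int_{\R^n}\|f_w*g_r-f_w\|_{L^p}\,dw .
\]
The integrand is at most $2\|f_w\|_{L^p}$, and it tends to $0$ whenever $f_w\in L^p$. For $p=\infty$ this uses the uniform continuity of $f_w$, the convolution of a bounded function with an integrable one. Now apply dominated convergence.
\end{proof}

\section{Functions operating on $M^{p,1}$}

We first prove the necessity in Theorem \ref{main}, and then the sufficiency.

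\begin{Definition}
A function $F:\C\to\C$ is real analytic at $a$ if $F(a+x+iy)$ is the sum of an absolutely convergent power series in $x,y$ for all small real $x,y$. It is real analytic on $\R^2$ if this holds at every $a$.
\end{Definition}

\begin{Theorem}\label{necessity}
Let $F:\C\to\C$. Suppose that for every $f\in M^{1,1}(\R^n)$ the function $F(f)$ agrees almost everywhere with an element of $M^{\infty,1}(\R^n)$. Then $F$ is real analytic on $\R^2$.
\end{Theorem}

As in \cite{br}, this settles the question of \cite{rsw}.

\begin{Corollary}
If $\alpha>0$ is not an even integer, there is $f\in M^{1,1}$ with $|f|^\alpha f\notin M^{\infty,1}$. In particular, \eqref{question} fails for every $p$.
\end{Corollary}

\begin{proof}
Otherwise the odd function $t\mapsto|t|^\alpha t$ on $\R$ would be analytic at $0$, and its order of vanishing $\alpha+1$ would be an odd integer.
\end{proof}

Theorem \ref{necessity} rests on two propositions. The first is the main step. Recall the averages $Z_N$ from \eqref{ZN}, and note that $|Z_N|\le\|Z_N\|_{A(\T)}=1$.

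\begin{Proposition}\label{riesz}
Let $G:\C\to\C$ be continuous, and suppose that $\|G(Z_N)\|_{A(\T)}\le C$ for all $N$. Then $G$ is real analytic at $0$.
\end{Proposition}

\begin{proof}
For $|z|\le\frac12$ consider the Riesz product
\begin{equation}\label{expand}
R_{N,z}(t)=\prod_{k=1}^N\bigl(1+z\overline{\zeta_k(t)}+\bar z\zeta_k(t)\bigr)
=\sum_{\varepsilon\in\{-1,0,1\}^N}z^{j(\varepsilon)}\bar z^{\,l(\varepsilon)}e^{-2\pi im(\varepsilon)t}.
\end{equation}
Here $j(\varepsilon)$ and $l(\varepsilon)$ count the entries of $\varepsilon$ equal to $1$ and to $-1$, and $m(\varepsilon)=\sum_k\varepsilon_k3^k$. The integers $m(\varepsilon)$ are distinct, since $3^k>2(3+\dots+3^{k-1})$. Therefore
\begin{equation}\label{BN}
B_N(z):=\int_0^1G(Z_N)R_{N,z}\,dt
=\sum_\varepsilon\widehat{G(Z_N)}(m(\varepsilon))\,z^{j(\varepsilon)}\bar z^{\,l(\varepsilon)}
\end{equation}
is a polynomial $\sum_{j,l}c^N_{jl}z^j\bar z^l$ with $|c^N_{jl}|\le C$.

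We claim that $B_N(z)\to G(z)$. Each factor in \eqref{expand} is nonnegative, and the expansion gives, for $k\ne k'$,
\[
\int_0^1R_{N,z}\,dt=1,\qquad\int_0^1\zeta_kR_{N,z}\,dt=z,\qquad\int_0^1\zeta_k\bar\zeta_{k'}R_{N,z}\,dt=|z|^2 .
\]
So $R_{N,z}\,dt$ is a probability measure for which the functions $\zeta_k-z$ are orthogonal, each of squared norm $1-|z|^2$. It follows that
\[
\int_0^1|Z_N-z|^2R_{N,z}\,dt\le\frac1N .
\]
Given $\eta>0$, continuity provides an $L$ such that $|G(w)-G(z)|\le\eta+L|w-z|^2$ for $|w|\le1$. Then $|B_N(z)-G(z)|\le\eta+L/N$, which proves the claim.

Choose a subsequence along which every $c^N_{jl}$ converges, say to $c_{jl}$. Since $|c^N_{jl}z^j\bar z^l|\le C2^{-j-l}$, we may pass to the limit term by term:
\[
G(z)=\sum_{j,l\ge0}c_{jl}\,z^j\bar z^l,\qquad|z|\le\tfrac12 .
\]
Put $z=x+iy$ and multiply out. The absolute values of the resulting terms add up to at most $C\sum_{j,l}(|x|+|y|)^{j+l}$, which is finite because $|x|+|y|<1$.
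\end{proof}

The second proposition is a form of the gluing argument of \cite{katz,hkkr}.

\begin{Proposition}\label{glue}
Let $F$ be as in Theorem \ref{necessity}. Then $F$ is continuous. Moreover, if $a\in\C$ and $h_1,h_2,\dots$ are trigonometric polynomials of period $1$ with $\|h_j\|_{A(\T)}\le2^{-j}$, then $\sup_j\|F(a+h_j)\|_{A(\T)}<\infty$.
\end{Proposition}

\begin{proof}
Take a smooth $\psi$, supported in $(1,5)$ and equal to $1$ on $[2,4]$, and set
\[
v(t)=\sum_{j\ge1}(\psi h_j)(5^jt).
\]
The terms are supported in the disjoint intervals $(5^{-j},5^{1-j})$. By dilation and modulation invariance, the $j$th term has norm at most $2^{-j}\|\psi\|_{A(\R)}$, so $v\in A(\R)$.

Take a real $\varphi\in C_c^\infty(\R^n)$ equal to $1$ on $[-1,1]^n$. By Lemma \ref{local}(i), $f(x)=\varphi(x)(a+v(x_1))$ belongs to $M^{1,1}$. Hence $F(f)$ agrees almost everywhere with a continuous function $u\in M^{\infty,1}$. For almost every $x\in[-1,1]^n$,
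\begin{equation}\label{boxes}
u(x)=\begin{cases}
F(a)&\text{if }x_1\le0,\\
F(a+h_j(5^jx_1))&\text{if }2\le5^jx_1\le4.
\end{cases}
\end{equation}
If the right side is continuous on one of these closed boxes, then equality holds at every point of that box.

This is the case when the $h_j$ are constants, and we obtain
\[
F(a+h_j)=u(3\cdot5^{-j}e_1)\longrightarrow u(0)=F(a).
\]
As $a$ and the constants $h_j$ with $|h_j|\le2^{-j}$ are arbitrary, $F$ is continuous.

Consequently \eqref{boxes} holds at every point for general $h_j$ too. The function $U(t)=(\varphi u)(te_1)$ lies in $A(\R)$ by Lemma \ref{local}(ii), and $U(5^{-j}t)=F(a+h_j(t))$ for $2\le t\le4$. By Lemma \ref{local}(iii) and dilation invariance, $\|F(a+h_j)\|_{A(\T)}\lesssim\|U\|_{A(\R)}$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
By Proposition \ref{glue}, $F$ is continuous. Suppose that it is not real analytic at $a$. Then none of the functions $z\mapsto F(a+2^{-j}z)$ is real analytic at $0$. By Proposition \ref{riesz}, for each $j$ there is $N_j$ with
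\[
\|F(a+2^{-j}Z_{N_j})\|_{A(\T)}>j.
\]
This contradicts Proposition \ref{glue} with $h_j=2^{-j}Z_{N_j}$.
\end{proof}

We turn to the converse.

\begin{Theorem}\label{sufficiency}
Let $F$ be real analytic on $\R^2$ with $F(0)=0$, and let $1\le p\le\infty$. Then $F(f)\in M^{p,1}(\R^n)$ for every $f\in M^{p,1}(\R^n)$.
\end{Theorem}

\begin{proof}
Let $D$ be the closed disc $|z|\le\|f\|_{L^\infty}$, and put $F_\gamma=\partial^\gamma F/\gamma!$ for multi-indices $\gamma=(\gamma_1,\gamma_2)$. Cauchy's inequalities for the local holomorphic extensions of $F$, and the compactness of $D$, give $C,R>0$ such that
\begin{equation}\label{cauchy}
|F_\gamma|\le CR^{|\gamma|}\quad\text{on }D,\text{ for all }\gamma .
\end{equation}
Write $f=u+h$ with $u=f*g_r$. The function $u\in M^{p,1}$ takes its values in $D$, and it is smooth with bounded derivatives of every order. Put $h^\gamma=(\operatorname{Re}h)^{\gamma_1}(\operatorname{Im}h)^{\gamma_2}$. By Lemma \ref{basic}(i), (iii) and the embeddings $M^{p,1}\hookrightarrow M^{\infty,1}\hookrightarrow L^\infty$, we can fix $r$ so small that
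\begin{equation}\label{small}
\|h^\gamma\|_{L^\infty},\ \|h^\gamma\|_{M^{p,1}}\le(2R)^{-|\gamma|}\quad\text{for all }\gamma\ne0 .
\end{equation}
Apply Taylor's formula on the segment from $u(x)$ to $f(x)$, which lies in $D$. By \eqref{cauchy} and \eqref{small}, the remainder after the terms of degree less than $k$ is at most $C(k+1)2^{-k}$. Thus, pointwise,
\begin{equation}\label{taylor}
F(f)=F(u)+\sum_{\gamma\ne0}F_\gamma(u)\,h^\gamma .
\end{equation}

Since $\partial^\beta F_\gamma=\frac{(\gamma+\beta)!}{\gamma!}F_{\gamma+\beta}$, the chain rule, \eqref{cauchy} and Lemma \ref{basic}(ii) give
\[
\|F_\gamma(u)\|_{M^{\infty,1}}\le C'(1+|\gamma|)^{2n}R^{|\gamma|},
\]
where $C'$ may depend on $u$ but not on $\gamma$. By \eqref{small} and Lemma \ref{basic}(i), the series in \eqref{taylor} converges absolutely in $M^{p,1}$.

Finally, $F(0)=0$ gives $F(u)=G_1(u)\operatorname{Re}u+G_2(u)\operatorname{Im}u$, with the smooth functions $G_i(z)=\int_0^1(\partial_iF)(sz)\,ds$. So $F(u)\in M^{p,1}$ by Lemma \ref{basic}(i), (ii).
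\end{proof}

\begin{Remark}
For real entire $F=\sum a_{jl}x^jy^l$ with $a_{00}=0$, the converse in \cite{br} comes with an estimate in the weighted spaces $X=M^{p,q}_s$, where $s>n/q'$, or $q=1$ and $s\ge0$. The norm of $X$ is the $L^q$ norm of $\langle w\rangle^s\|V_gf(\cdot,w)\|_{L^p}$, with $\langle w\rangle=(1+|w|^2)^{1/2}$. That estimate needs only the algebra property. Indeed, $X\hookrightarrow M^{p,1}\hookrightarrow M^{\infty,1}$ by H\"older's inequality. Then \eqref{product}, the bound $\langle w\rangle^s\lesssim\langle w-w'\rangle^s+\langle w'\rangle^s$ and Young's inequality give $\|fh\|_X\lesssim\|f\|_X\|h\|_X$. Once the norm is scaled to be submultiplicative, summing the series as in \cite{br} yields
\[
\|F(f)\|_X\le\sum_{j,l}|a_{jl}|\,\|\operatorname{Re}f\|_X^j\,\|\operatorname{Im}f\|_X^l .
\]
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $F$ operates in $M^{p,1}$. Since $M^{1,1}\subset M^{p,1}\subset M^{\infty,1}$, Theorem \ref{necessity} shows that $F$ is real analytic. Taking $f=0$, we see that the constant $F(0)$ belongs to $M^{p,1}$, so it vanishes if $p<\infty$.

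Conversely, if $F$ is real analytic, then $F-F(0)$ operates in $M^{p,1}$ by Theorem \ref{sufficiency}. If $F(0)=0$ or $p=\infty$, the constant $F(0)$ belongs to $M^{p,1}$, and so $F$ operates as well.
\end{proof}

\noindent
{\bf A question.} Using Rudin's theorem \cite{rudin2}, Bhimani \cite{bh} showed that $F$ is real analytic even if it only maps $M^{p,1}$ into $M^{p,q}$ for some $q<2$. We have not reproved that extension, because our bound for the coefficients in \eqref{BN} uses summability in $\ell^1$. Is there an equally direct argument for $1<q<2$?

\end{document}
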